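\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\gp{\mathfrak p}\def\gm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\GL}{GL}

\title[Continued Fractions of Algebraic Functions]{Continued Fractions of Algebraic Functions and $p$-adic Families of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}. Zannier proved that the degrees of the partial quotients of $\sqrt{D(t)}$ are eventually periodic, and asked whether the same holds for algebraic functions of higher degree.

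We prove this for algebraic functions of any degree which become quadratic modulo some prime ideal, under a condition on the fibre at infinity. The zero ideal gives all quadratic irrationals, and so Zannier's theorem. We also treat higher roots. For instance, periodicity holds for $\sqrt[3]{D(t)}$ whenever $D\in\Z[t]$ is monic, of degree divisible by $3$, and not a cube modulo $9$. It holds, with an explicit period, for the powers $\phi^\alpha$ of any algebraic function with $\phi(\infty)=1$, apart from finitely many classes of $\alpha$ in $\C/\Z$. For Hermite--Pad\'e approximation we obtain periodicity for all algebraic functions. Zannier's question itself is not settled in full.

The main tool is a Skolem--Mahler--Lech theorem for $p$-adic analytic families of lattices, which takes the place of generalized Jacobians.

\section{Introduction}

This paper deals with the degrees of the partial quotients of algebraic Laurent series in characteristic zero. We first fix the terminology and recall what is known.

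\subsection{\tt Continued fractions of Laurent series}
Throughout, $x=1/t$, and $\ord$ is the order at $x=0$. An irrational $f\in\C((x))$ has a continued fraction $[a_0,a_1,\ldots]$ with $a_n\in\C[t]$ and $\deg a_n>0$ for $n>0$. Its convergents $P_n/Q_n=[a_0,\ldots,a_n]$ satisfy
\[
\ord(Q_nf-P_n)=\deg Q_{n+1}=\deg Q_n+\deg a_{n+1}.
\]
Let $\cN(f)$ be the set of the $\deg Q_n$. We say that $f$ has \emph{periodic degrees} if the sequence $(\deg a_n)$ is eventually periodic. Equivalently, there is an integer $\Pi>0$ such that $n\in\cN(f)\Leftrightarrow n+\Pi\in\cN(f)$ for all large $n$. We call such a $\Pi$ a \emph{step} of $f$.

\subsection{\tt Zannier's theorem and question}
By Abel and Chebyshev, the continued fraction of $\sqrt{D(t)}$ is periodic only when the polynomial Pell equation for $D$ is solvable, which is rare. Zannier \cite[Theorem 1.1]{Za} showed that the degrees behave better.

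\medskip
\noindent{\bf Zannier's theorem.} {\it If $D\in\C[t]$ is a non-square of even degree, then $\sqrt D$ has periodic degrees.}
\medskip

His proof studies the multiples of a point in a generalized Jacobian. The quadratic theory was taken further by Malagoli \cite{Ma}, Merkert \cite{Me}, and Ballini and Veneziano \cite{BV}. In \cite[Remark 1.2(ii)]{Za} Zannier suggests that his method should cover all quadratic irrationals, and he raises the question for arbitrary algebraic functions.

In degree $\ge3$, the positive cases that we know from the literature are of two kinds. Either the continued fraction is explicit, as for the binomial series and Badziahin's cubic families \cite{Bad}, or positivity or a congruence shows that no Hankel determinant vanishes (see \cite{Han} for the use of congruences).

\subsection{\tt Results of this paper}
Let $R$ be a subring of $\C$ and let $\gp$ be a prime ideal of $R$, possibly zero. Let $\kappa$ be the fraction field of $R/\gp$. Take $F\in R[x,y]$ with $F(0,0)=0$ and $F_y(0,0)\notin\gp$, and let $f\in x\C[[x]]$ be the root of $F(x,f)=0$. In $\kappa[x,y]$ write $\bar F=\bar G\bar H$, where $\bar G$ is the irreducible factor vanishing at the origin. We say that $f$ has \emph{reduced degree $r$ at $\gp$} if
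\begin{equation}\label{E.red}
\deg_y\bar G=\deg\bar G(0,y)=r,\qquad \gcd\big(\bar G(0,y),\bar H(0,y)\big)=1.
\end{equation}
There is no restriction on the degree of $F$. We call a nonzero polynomial in $R[x]$ \emph{$\gp$-admissible} if its lowest nonzero coefficient is not in $\gp$.

\begin{thm}\label{T.quad}
Suppose that $f$ has reduced degree $2$ at $\gp$. Then $f$ has periodic degrees. So does $(af+b)/(cf+d)$, for all $a,b,c,d\in R[x]$ such that $ad-bc$ is $\gp$-admissible.
\end{thm}

The case $R=\C$, $\gp=0$ gives every quadratic irrational. For an example of degree $m\ge3$, take the root of
\[
py^m+y^2+y=U(x),
\]
where $p$ is prime and $U\in x\Z[x]$ is monic, of odd degree prime to $m$.

\medskip
\noindent{\tt Higher roots}. The closest analogues of $\sqrt D$ are the roots $\sqrt[m]{D}$. For these we use the primes dividing $m$.

\begin{thm}\label{T.root}
Let $\gp$ be a prime of a number field $k$, lying above $p$, and let $m$ be a positive integer with $\ord_\gp(m)=1$. Let $D\in k[t]$ be monic and $\gp$-integral, of degree divisible by $m$. If $D$ is not congruent modulo $\gp^2$ to the $p$-th power of a polynomial, then $\sqrt[m]{D}$ has periodic degrees.
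\end{thm}

For cube roots of monic $D\in\Z[t]$ of degree $3d$, this leaves out only $3^d$ of the $9^{3d}$ classes modulo $9$. If we let the exponent vary, no arithmetic hypothesis is needed and the step is explicit.

\begin{thm}\label{T.pow}
Let $\phi\in1+x\C[[x]]$ and $a,b,c,d\in\C((x))$ be algebraic over $\C(x)$, with $\phi\ne1$ and $ad-bc\neq0$. There is an integer $N\ge1$ such that, for every $\alpha\in\C$ with $N\alpha\notin\Z$, the series $(a\phi^\alpha+b)/(c\phi^\alpha+d)$ has periodic degrees, with step $2\ord(\phi-1)$.
\end{thm}

If $\phi'(0)\ne0$, the degrees are therefore eventually all $1$ or eventually all $2$. The same method applies to exponentials of abelian integrals.

\begin{thm}\label{T.exp}
Let $a,b,c,d$ be as in Theorem \ref{T.pow}, and let $\omega\in\overline\Q[[x]]$ be algebraic over $\overline\Q(x)$. If $g=\exp\int_0^x\omega\,dx$ is transcendental, then $(ag+b)/(cg+d)$ has periodic degrees.
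\end{thm}

\noindent{\tt Hermite--Pad\'e approximation}. For $f_1,\ldots,f_r\in\C((x))$ put
\[
V(n,m)=\Big\{(q_1,\ldots,q_r)\in\C[t]^r:\ \deg q_i\le n,\ \ord\sum q_if_i\ge m\Big\}.
\]
The numbers of unknowns and of equations are balanced when $m=(r-1)n+O(1)$. Theorem \ref{T.quad} will follow from the case $r=2$ of the next result.

\begin{thm}\label{T.HP}
Suppose that $f$ has reduced degree $r\ge2$ at $\gp$. Let $M$ be an $r\times r$ matrix over $R[x]$ with $\gp$-admissible determinant, and put $f_i=\sum_jM_{ij}f^{j-1}$. Then for every $l\in\Z$ the sequence $\dim V(n,(r-1)n+l)$ is eventually periodic.
\end{thm}

\begin{cor}\label{C.HP}
The conclusion of Theorem \ref{T.HP} holds for every basis $f_1,\ldots,f_r$ of every subfield of $\C((x))$ of degree $r\ge2$ over $\C(x)$.
\end{cor}

\noindent{\tt Moving the point of expansion}. Our last result is more elementary. Its proof shows that quadratic reduction occurs at almost all rational points of expansion.

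\begin{thm}\label{T.pts}
Let $k$ be a number field and let $F\in k[X,Y]$ be absolutely irreducible. Suppose that the curve $F=0$ has three points, with distinct abscissae, at which $F_Y=0$ and $F_XF_{YY}\ne0$. Then for all but finitely many $X_0\in k$, every root $f\in\C[[x]]$ of $F(X_0+x,f)=0$ has $\deg a_n=1$ for all $n\ge1$.
\end{thm}

We do not prove that every algebraic series has periodic degrees, even in degree $3$; see Remark \ref{R.open}. As in \cite{Za}, we obtain no bound for the pre-period.

\subsection{\tt Methods and organization of the paper}
In \S\ref{S.lat} we describe $\cN(f)$ through the polynomial vectors lying in a sequence of lattices. In \S\ref{S.SML} we show that the dimension of the space of such vectors is eventually constant when the lattices vary $p$-adic analytically. This is Skolem's method, which Zannier applied to algebraic groups. Here it is applied to matrices of functions on a $p$-adic circle. Such functions were used by Anderson \cite{An} to study torsion points on theta divisors.

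In \S\ref{S.proof} we construct the analytic families. For Theorem \ref{T.HP} we lift a unit of a function field over a finite field, the analogue of a solution of the Pell equation, to a weak completion in the sense of \cite{MW}. For Theorems \ref{T.root}--\ref{T.exp} we compare $f$ with an exponential, on a disc larger than the disc of convergence, and use Lambert's continued fraction. Reduction of continued fractions modulo primes is studied, for other purposes, in \cite{Han,Ma,Me}.

\section{Convergents and lattices}\label{S.lat}

\subsection{\tt Notation and preliminary remarks}
Let $K$ be a field of characteristic zero. A \emph{lattice} in $K((x))^r$ is the $K[[x]]$-span of a basis. For irrational $f\in K((x))$ and $n\ge1$ put
\[
V_n(f)=\{(Q,P)\in K[t]^2:\ \ord Q>-n,\ \ord(Qf-P)>n\}.
\]

\begin{lem}\label{L.normal}
We have $n\in\cN(f)$ if and only if $V_n(f)=0$.
\end{lem}

\begin{proof}
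If $\deg Q_j<n<\deg Q_{j+1}$, then $(Q_j,P_j)\in V_n(f)$. If $n=\deg Q_j$ and $(Q,P)\in V_n(f)$, the polynomial $QP_j-PQ_j=Q_j(Qf-P)-Q(Q_jf-P_j)$ has positive order, so it vanishes. Then $Q_j$ divides $Q$, which forces $Q=P=0$.
\end{proof}

For $f=\sum c_ix^i$, the condition says that $\det(c_{i+j+1})_{0\le i,j<n}\neq0$. The dimensions of $V_n(f)$ and $V(n,m)$ do not change when the field generated by the coefficients is embedded in another field. We choose embeddings by the following variant of a standard lemma of Lech and Cassels \cite{Ca}.

\begin{lem}\label{L.emb}
Let $R\subset\C$ be a finitely generated ring and $\gm$ a maximal ideal, of residue characteristic $p$. Then $R$ embeds in the valuation ring $\cO$ of a finite extension of $\Q_p$, with $\gm$ the preimage of the maximal ideal.
\end{lem}

\begin{proof}
Let $d$ be the transcendence degree of $R$ over $\Q$. Then $\dim R_\gm=d+1$, and we may choose a system of parameters $p,z_1,\ldots,z_d\in\gm$. The map $\Z_p[[Z_1,\ldots,Z_d]]\to\widehat{R_\gm}$, $Z_i\mapsto z_i$, is finite. It is injective because the dimensions agree. Send the $Z_i$ to algebraically independent elements of $p\Z_p$. By lying over, this extends to a local homomorphism from $\widehat{R_\gm}$ to some $\cO$. The image of $R$ has transcendence degree $d$, so the map is injective on $R$.
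\end{proof}

We shall also use Eisenstein's theorem: the coefficients of an algebraic Laurent series lie in a finitely generated ring, and under any $p$-adic embedding the series has positive radius of convergence.

\subsection{\tt Some formulae for the exponential}
Put $c_i(z)=(z+i)(z+i-1)\cdots(z-i+1)$, a product of $2i$ factors. For $n\in\N$ define the polynomials of degree $n$
\begin{equation}\label{E.AB}
A_n=\sum_{i\ge0}\frac{c_i(n)}{i!}\sigma^i,\qquad B_n=(-1)^n\sum_{i\ge0}\frac{c_i(n)}{i!}(-\sigma)^i .
\end{equation}
These are the classical diagonal Pad\'e approximants of the exponential. The remainder $\Delta_n=B_n\exp(1/\sigma)-A_n$ has exact order $n+1$ in $1/\sigma$, and
\[
T_n=\begin{pmatrix}B_n&A_n\\B_{n+1}&A_{n+1}\end{pmatrix}\quad\text{satisfies}\quad\det T_n=2(-1)^n.
\]
Now let $h\in xK[[x]]$ have order $e\ge1$, and substitute $\sigma=1/h$. Let $g=\exp h$, take $a,b,c,d\in K((x))$ with $ad-bc\ne0$, and put
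\begin{equation}\label{E.f}
f=\frac{ag+b}{cg+d},\qquad M=\begin{pmatrix}a&-b\\-c&d\end{pmatrix}.
\end{equation}
We assume that $cg+d\ne0$ and that $f$ is irrational.

\begin{lem}\label{L.lat}
For every large $m$ there are $n\ge0$ and a lattice $\Lambda$ such that
\[
V_{m+ek}(f)=\{v\in K[t]^2:\ vMT_{n+k}^{-1}\in\Lambda\}\qquad\text{for all }k\ge0.
\]
\end{lem}

\begin{proof}
Put $(Q',P')=(Q,P)M$. Then
\[
Q'g-P'=(cg+d)(Qf-P),\qquad Q'=\frac{ad-bc}{cg+d}\,Q+c(Qf-P).
\]
So there are integers $\mu,\nu$ such that, for large $m$, the conditions defining $V_m(f)$ read $\ord Q'\ge\mu-m$ and $\ord(Q'g-P')\ge\nu+m$.

Write $(Q',P')=(\xi,\zeta)T_n$. Since $\ord\Delta_n=-\ord B_{n+1}=e(n+1)$, the conditions become
\begin{align*}
\ord(\xi+\zeta\Delta_{n+1}/\Delta_n)&\ge\nu':=\nu+m-e(n+1),\\
\ord(\zeta+\xi B_n/B_{n+1})&\ge\mu':=\mu-m+e(n+1).
\end{align*}
For large $m$ we can choose $n\ge0$ with $|\mu'-\nu'|\le e$. Both quotients on the left have order $e$. Hence the linear map given by the two left-hand expressions sends $\Lambda=x^{\nu'}K[[x]]\times x^{\mu'}K[[x]]$ into itself, and its determinant is a unit. So the conditions say that $(\xi,\zeta)\in\Lambda$. Finally, $\mu'$ and $\nu'$ are unchanged when $(m,n)$ is replaced by $(m+ek,n+k)$.
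\end{proof}

\section{A Skolem--Mahler--Lech Theorem for Lattices}\label{S.SML}

From now on $K$ is a finite extension of $\Q_p$, with valuation ring $\cO$, uniformizer $\pi$ and residue field $\F$. We normalize $|p|=1/p$ and put $\theta=p^{-1/(p-1)}$, so that $|i!|\ge\theta^i$.

For a variable $s$ and a real $\rho>0$, let $\cR_\rho$ be the Banach algebra of series $\sum_{i\in\Z}c_is^i$ over $K$ with $|c_i|\rho^i\to0$ as $i\to\pm\infty$. Its norm is $\max|c_i|\rho^i$. Let $\cM_\rho=\cR_\rho\cap K((1/s))$ be the subring of series with finitely many positive powers. For a Banach space $X$, let $X\langle z\rangle$ be the space of power series in $z$ whose coefficients tend to $0$ in $X$, with the maximum norm. Vectors are rows.

\begin{thm}\label{T.SML}
Let $\Lambda$ be a lattice in $K((1/s))^r$. Let $W\in\GL_r(\cR_\rho\langle z\rangle)$, and suppose that $W(k)\in\GL_r(\cM_\rho)$ for all $k\in\N$. Then the dimension of
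\[
Y_k=\{v\in K[s]^r:\ vW(k)\in\Lambda\}
\]
is the same for all but finitely many $k\in\N$.
\end{thm}

\begin{proof}
The lattice has a triangular basis with powers of $s$ on the diagonal and Laurent polynomials off it. So, after multiplying $W$ on the right by an element of $\GL_r(K[s,1/s])$, we may assume that $\Lambda=(s^{-1}K[[s^{-1}]])^r$.

Write $[\,\cdot\,]_{\ge J}$ and $[\,\cdot\,]_{<J}$ for the truncations in $s$. Put $X_J=[\cR_\rho^r]_{\ge J}$, and define $T(v)=[vW]_{\ge0}$ on $X_0\langle z\rangle$. This map and those below are bounded and $K\langle z\rangle$-linear, so they can be specialized at $z=k$. We indicate this by an index $k$.

We have $\ker T_k=Y_k$. Indeed, if $T_kv=0$ then $vW(k)$ involves only negative powers of $s$, so it lies in $\cM_\rho^r$. Hence $v\in\cM_\rho^r\cap X_0=K[s]^r$, and $v\in Y_k$. The converse is clear.

Choose $J>0$ with $\|[W]_{<-J}\|\cdot\|W^{-1}\|<1$, and put $U(w)=[wW^{-1}]_{\ge J}$. For $v\in X_J\langle z\rangle$ we have
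\[
UT(v)=v-\big[[vW]_{<0}W^{-1}\big]_{\ge J},\qquad \|[vW]_{<0}\|\le\|v\|\cdot\|[W]_{<-J}\|.
\]
So $UT$ is invertible on $X_J\langle z\rangle$, by the geometric series. This gives $L:X_0\langle z\rangle\to X_J\langle z\rangle$ such that $LT$ is the identity on $X_J\langle z\rangle$.

Now $X_0=X'\oplus X_J$, where $X'$ consists of the polynomial vectors of degree $<J$. Put $S=T-TLT$. For $v'\in X'$ and $v''\in X_J$, the equation $T_k(v'+v'')=0$ is equivalent to
\[
v''=-L_kT_kv',\qquad S_kv'=0.
\]
Hence $Y_k$ is isomorphic to the kernel of $S_k$ on $X'$. On $X'$, the map $S$ is given by a matrix over $K\langle z\rangle$ with $rJ$ rows and countably many columns. By Strassmann's theorem, a nonzero minor of maximal size has only finitely many zeros in $\Z_p$. Outside these zeros the rank is constant.
\end{proof}

In the next statement $s=t$, so that $\|x\|=1/\rho$. We call $h=\gamma x^e+\cdots\in xK[[x]]$ \emph{$\rho$-dominated} if $h\in\cM_\rho$ and $\|h-\gamma x^e\|<\|\gamma x^e\|$. In this case $1/h\in\cM_\rho$ and $\|1/h\|=1/\|h\|$.

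\begin{cor}\label{C.exp}
Let $h,e,f,M$ be as in \eqref{E.f}. Suppose that $h$ is $\rho$-dominated and $M\in\GL_2(\cM_\rho)$. If $\|h\|>\theta$, then $f$ has periodic degrees, with step $2ep^j$ for some $j\ge0$. If $\|h\|>1/\theta$, we may take $j=0$.
\end{cor}

\begin{proof}
Choose $j\ge0$ with $\|h\|>\theta^{1-2p^{-j}}$, taking $j=0$ in the second case. Let $m$ be large and let $n,\Lambda$ be as in Lemma \ref{L.lat}.

Among $2i$ consecutive integers, at least $\lfloor2i/p^l\rfloor$ are divisible by $p^l$. Using this for $1\le l\le j$, we see that $c_i(n+2p^jz)\in\Z[z]$ has norm at most $p^j\theta^{2i(1-p^{-j})}$. Hence, with $\sigma=1/h$,
\[
\Big\|\frac{c_i(n+2p^jz)}{i!}\,\sigma^i\Big\|\le p^j\Big(\frac{\theta^{1-2p^{-j}}}{\|h\|}\Big)^i\longrightarrow0,
\]
and the same holds with $n+1$ in place of $n$. By \eqref{E.AB} there is thus a matrix $\widetilde T$ over $\cR_\rho\langle z\rangle$ with $\widetilde T(k)=T_{n+2p^jk}$ for all $k\in\N$. Its determinant equals $2(-1)^n$ at every $k$, hence identically. Theorem \ref{T.SML} applies to $W=M\widetilde T^{-1}$, and shows that $\dim V_{m+2ep^jk}(f)$ is eventually constant in $k$. We let $m$ run over the residue classes modulo $2ep^j$ and apply Lemma \ref{L.normal}.
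\end{proof}

\section{Proof of main assertions}\label{S.proof}

\subsection{\tt Lifting a unit and the proof of Theorem \ref{T.HP}}

\subsubsection{\tt Reduction to a $p$-adic field}
The polynomial $\bar G$ is irreducible over $\kappa$ and the origin is a smooth point of $\bar G=0$. So $\bar G$ is absolutely irreducible.

Let $R_0\subset R_\gp$ be a finitely generated ring containing the coefficients of $F$ and $M$, and lifts of the coefficients of $\bar G$, of $\bar H$ and of a B\'ezout identity for $\bar G(0,y),\bar H(0,y)$. We also require that $F_y(0,0)$, the lowest nonzero coefficient of $\det M$, and the lift of the leading coefficient of $\bar G(0,y)$ be units of $R_0$. By the Bertini--Noether theorem, $\bar G$ remains absolutely irreducible modulo some maximal ideal of $R_0$ containing $\gp R_\gp\cap R_0$. All hypotheses hold at that ideal.

By Lemma \ref{L.emb} we may therefore work over $K$, with $R=\cO$, $\gp=(\pi)$ and $\kappa=\F$. Then $f\in x\cO[[x]]$. Its reduction has degree $r$ over $\F(x)$, so $1,f,\ldots,f^{r-1}$ are linearly independent over $K(x)$.

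\subsubsection{\tt An analytic factor of $F$}
Let $\bar\ell(x)$ be the leading coefficient of $\bar G$ in $y$, and let $\bar L=\F(x)[y]/(\bar G)$. By \eqref{E.red}, both $\bar\ell$ and the norm of $\bar H$ from $\bar L$ to $\F(x)$ are finite and nonzero at $x=0$. Choose a monic $s\in t\cO[t]$ whose reduction $\bar s$ vanishes at all zeros and poles, in the affine $t$-line, of these two functions and of $\det\bar M$. Let $\delta=\deg s$.

Every element of $\cO[[x]][t]$ has a unique expansion $\sum_{i\le i_0}c_i(t)s^i$, with $c_i\in\cO[t]$ of degree $<\delta$. Let $|c_i|$ be the largest absolute value of a coefficient of $c_i$. Let $\cA$ consist of the elements for which $|c_i|\rho^i\to0$ for some $\rho<1$, and put $\|\cdot\|_\rho=\max|c_i|\rho^i$. This norm is submultiplicative for $\rho\le1$, so $\cA$ is a ring. It contains $t$, $1/s$ and $x$, and $\cA/\pi\cA=\F[t,1/\bar s]$. Moreover
\begin{equation}\label{E.lim}
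\limsup_{\rho\to1^-}\|u\|_\rho\le1\qquad(u\in\cA).
\end{equation}
Put $\cB=\cA\cap\cO[[x]]$. Then $\cB/\pi\cB$ is the ring of regular functions on $\mathbb P^1_\F\setminus\{\bar s=0\}$. By \eqref{E.lim} and the geometric series, an element of $\cB$ which is a unit modulo $\pi$ is a unit. In particular $\det M$ is a power of $x$ times a unit of $\cB$, so $M\in\GL_r(\cA)$.

Hensel's lemma holds in $\cB$. Indeed, let $\Psi:\cB^r\to\cB^r$ be a polynomial map with $\Psi(0)\equiv0\pmod\pi$, whose Jacobian at $0$ is invertible modulo $\pi$. The Jacobian is then invertible over $\cB$. So the equation $\Psi(\pi w)=0$ takes the form $w=w_0+\pi\Psi_1(w)$, with $w_0\in\cB^r$ and $\Psi_1$ polynomial over $\cB$. Choose $\lambda>1$ with $|\pi|\lambda^{1+\deg\Psi_1}<1$. By \eqref{E.lim} there is $\rho<1$ for which $w_0$ and the coefficients of $\Psi_1$ have norm $\le\lambda$. The iteration starting at $w_0$ is then a contraction for $\|\cdot\|_\rho$ in the ball of radius $\lambda$, and it converges to a solution in $\cB^r$.

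Let $G_0\in\cB[y]$ be a monic lift of $\bar G/\bar\ell$. For $u\in\cB[y]$ of degree $<r$, let $\Psi(u)$ be the remainder of $F$ modulo $G_0+u$. Modulo $\pi$, the Jacobian of $\Psi$ at $0$ is multiplication by $-\bar\ell\bar H$ on $(\cB/\pi\cB)[y]/(\bar G)$. This is invertible by the choice of $s$. We obtain
\[
F=GH,\qquad G,H\in\cB[y],\qquad G\text{ monic of degree }r,\qquad G\equiv G_0\pmod\pi.
\]
Since $H(x,f)$ is a unit of $\cO[[x]]$, we have $G(x,f)=0$, and $G_y(x,f)$ is a unit. So there are decompositions
\[
A:=\cO[[x]][y]/(G)=\cO[[x]]\times A',\qquad \cE:=K((x))[y]/(G)=K((x))\times\cE',
\]
where the first projection, written $v\mapsto v_1$, is the substitution $y=f$. Put
\[
\eta=(x^{r-1},x^{-1})\in A[1/x].
\]
As $\cE'$ has dimension $r-1$, the norm of $\eta$ to $K((x))$ is $1$.

\subsubsection{\tt The lattices}
The elements $\varphi_i=\sum_jM_{ij}y^{j-1}$ form a basis of $\cA[y]/(G)$ over $\cA$. Inside $\cE$ put $\Phi=\sum K[t]\varphi_i$ and $\Theta=\sum K[[x]]\varphi_i$. The map $(q_i)\mapsto\sum q_i\varphi_i$ identifies $V(n,(r-1)n+l)$ with $\Phi\cap\Lambda_n$, where
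\[
\Lambda_n=\{v\in x^{-n}\Theta:\ \ord v_1\ge(r-1)n+l\}.
\]
For large $n$, the lattice $x^{-n}\Theta$ contains $x^{(r-1)n+l}K[[x]]\times0$. Hence
\begin{equation}\label{E.eta}
\Lambda_n=\eta^n\Lambda\quad\text{for large }n,\qquad \Lambda:=x^lK[[x]]\times\{v'\in\cE':(0,v')\in\Theta\}.
\end{equation}
Fix $\nu\ge1$ with $x^\nu A\Lambda\subset\Lambda$. Every element of the group $1+x^\nu A$ then maps $\Lambda$ onto itself.

\subsubsection{\tt The unit}
Let $\bar\Phi=\sum\F[t]\bar\varphi_i\subset\bar L$. Choose a nonzero ideal $\mathfrak c$ of the integral closure of $\F[t]$ in $\bar L$ such that $\mathfrak c\bar\Phi\subset\bar s\bar\Phi$.

Put $\bar A=A/\pi A$. The ring $\bar A[1/x]$ is the product of the completions of the global field $\bar L$ above $x=0$, and $1+x^\nu\bar A$ is an open subgroup of its units. The reduction $\bar\eta$, extended by $1$ at the other places, is an id\`ele of degree zero. Since the ray class groups of $\bar L$ in degree zero are finite, there are $N\ge1$ and $\bar\varepsilon\in\bar L$ with
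\[
\bar\varepsilon\in1+\mathfrak c,\qquad\bar\varepsilon\in\bar\eta^N(1+x^\nu\bar A).
\]

We lift $\bar\varepsilon$ so that the second condition still holds. Multiplication by $\bar\varepsilon$ preserves $\bar\Phi[1/\bar s]=\F[t,1/\bar s][y]/(\bar G)$, so $\bar\varepsilon$ lies in this ring. Also $(x\eta)^N=(x^{rN},1)\in A$. So the coordinates of $x^N\bar\varepsilon$ in the basis $1,y,\ldots,y^{r-1}$ lie in $\F[t,1/\bar s]\cap\F[[x]]=\cB/\pi\cB$. Lift $x^N\bar\varepsilon$ to $\varepsilon_0\in\cB[y]/(G)$. Then
\[
\varepsilon_0+\pi w\in(x\eta)^N(1+x^\nu A)\quad\text{for some }w\in A.
\]
This condition depends only on $w$ modulo $x^{rN+\nu}A$, so we may take $w\in\cO[x,y]$. Put $\varepsilon=x^{-N}(\varepsilon_0+\pi w)\in\cA[y]/(G)$. Then $\varepsilon\in\eta^N(1+x^\nu A)$, and \eqref{E.eta} gives
\begin{equation}\label{E.shift}
\Lambda_{n+Nk}=\varepsilon^k\Lambda_n\qquad\text{for large $n$ and all $k\ge0$}.
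\end{equation}

\subsubsection{\tt Conclusion}
Let $E$ be the matrix of multiplication by $\varepsilon$ in the basis $(\varphi_i)$. Since $\bar\varepsilon\in1+\mathfrak c$, we have
\[
E=1+sC+\pi C',
\]
with $C$ a matrix over $\cO[t]$ and $C'$ a matrix over $\cA$. The determinant of $E$ is the norm of $\varepsilon$, so it lies in $\cA\cap(1+x\cO[[x]])$. Its reduction is also a polynomial in $t$, hence equals $1$. Thus $E\in\GL_r(\cA)$. By \eqref{E.lim}, $\|E-1\|_\rho<1$ for $\rho<1$ close to $1$.

Now regard $\cE$ as a vector space over $K((1/s))$, with basis $t^j\varphi_i$, where $0\le j<\delta$ and $1\le i\le r$. Then $\Phi=K[s]^{r\delta}$, each $\Lambda_n$ is a lattice, and for $\rho$ close to $1$ the matrix $E$ becomes an element of $\GL_{r\delta}(\cM_\rho)$ with $\|E-1\|<1$.

It follows that $E^{p^j}\to1$. Replacing $(\varepsilon,N)$ by $(\varepsilon^{p^j},p^jN)$, we may assume that $\|E-1\|<\theta$. The series
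\[
W(z)=\sum_{i\ge0}\binom{-z}{i}(E-1)^i
\]
then converges to a matrix over $\cR_\rho\langle z\rangle$, with inverse $W(-z)$, and $W(k)=E^{-k}$. By \eqref{E.shift} and Theorem \ref{T.SML}, for each large $n$ the dimension of $\Phi\cap\Lambda_{n+Nk}$ is eventually constant in $k$. This proves Theorem \ref{T.HP}.\qed

\subsection{\tt Proof of Theorem \ref{T.quad} and Corollary \ref{C.HP}}
For the theorem, take $f_1=af+b$ and $f_2=cf+d$. They are linearly independent over $\C(x)$. If $\ord(f_1/f_2)<0$, exchanging them only shifts the partial quotients, so we may assume that $\ord(f_1/f_2)\ge0$. Then $(Q,P)\mapsto(Q,-P)$ identifies $V_n(f_1/f_2)$ with $V(n-1,n+1+\ord f_2)$. We conclude by Theorem \ref{T.HP} and Lemma \ref{L.normal}.

For the corollary, the inclusion of the field in $\C((x))$ defines an unramified place above $x=0$. Choose an element $f$ of the field which vanishes there and takes the value $1$ at the other places above $x=0$. Its characteristic polynomial is regular at $x=0$, and there it has $0$ as a simple root. So it is the minimal polynomial, and $f$ has reduced degree $r$ for $R=\C$, $\gp=0$. Multiplying the $f_i$ by a common denominator only shifts $l$, and we are in the situation of Theorem \ref{T.HP}. For $r=2$, the same argument shows that Theorem \ref{T.quad} covers all quadratic irrationals.\qed

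\subsection{\tt Proof of Theorem \ref{T.root}}
From here on $s=t$. We shall use the elementary inequality
\begin{equation}\label{E.log}
\theta^{i-1}\le|i|\qquad(i\ge1),\qquad\text{with equality only for $i=1,p$}.
\end{equation}
If $w\in x^e\cO[[x]]^\times$ and $\rho^{-e}<\theta$, it shows that $\log(1+w)$ is $\rho$-dominated, of norm $\rho^{-e}$.

Let $K=k_\gp$, so that $m$ and $p$ are uniformizers. Write $\deg D=md$, and put $D^*=x^{md}D$ and $v=(D^*)^{1/m}\in1+xK[[x]]$. Up to a constant factor, $\sqrt[m]{D}=t^dv$.

First, $v\notin\cO[[x]]$. Otherwise $D^*=v_1^p$ with $v_1\in\cO[[x]]$. Then $v_1$ is congruent modulo $p$ to a polynomial $v_2$ of degree $\le md/p$. So $D^*\equiv v_2^p\pmod{p^2}$, against the hypothesis. By Gauss's lemma it also follows that $t^dv$ is irrational.

Let $x^e$ be the first power of $x$ with a non-integral coefficient $\gamma$ in $v$. Let $u\in1+x\cO[x]$ be the sum of the preceding terms. Then
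\[
1+w:=D^*/u^m=(v/u)^m=1+m\gamma x^e+\cdots
\]
lies in $\cO[[x]]$. Since $m$ is a uniformizer and $\gamma\notin\cO$, the coefficient $m\gamma$ is a unit.

We have $t^dv=t^du\exp h$, where $h=m^{-1}\log(1+w)$. Choose $\rho$ with $\theta/p<\rho^{-e}<\theta$. Then $h$ is $\rho$-dominated and $\|h\|=p\rho^{-e}>\theta$. As $\rho>1$, the element $t^du$ is a unit of $\cM_\rho$. Corollary \ref{C.exp} applies.\qed

\subsection{\tt Proof of Theorem \ref{T.pow}}
Let $L=\C(x,\phi,a,b,c,d)$, and let $N_0$ be the order of some zero of $\phi$ on the curve with function field $L$. If $\phi^\alpha\in L$, then $\alpha\,d\phi/\phi$ has integral residues, so $N_0\alpha\in\Z$. We take $N$ divisible by $N_0$. The series in the theorem is then defined and irrational.

Put $w=\phi-1$ and $e=\ord w$. Let $R$ be a finitely generated ring containing the coefficients of $w^{\pm1}$, $a,b,c,d$ and $(ad-bc)^{-1}$. Whenever $R$ is embedded in some $\cO$, we have $w\in x^e\cO[[x]]^\times$, and the matrix $M$ of \eqref{E.f} lies in $\GL_2(\cM_\rho)$ for every $\rho>1$.

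\medskip
\noindent{\tt Rational exponents}. We write $\phi^\alpha=\exp h$ with $h=\alpha\log(1+w)$.

Suppose that the denominator of $\alpha$ is divisible by a prime $p\ge5$ which is not a unit of $R$. Embed $R$ by Lemma \ref{L.emb}, and take $\rho^{-e}$ slightly smaller than $\theta$. Then $h$ is $\rho$-dominated, and $\|h\|\ge p\rho^{-e}>1/\theta$ because $p\theta^2>1$. Corollary \ref{C.exp} gives the step $2e$.

Only finitely many primes $p$ remain. For each of them, embed the fraction field of $R$ in a finite extension of $\Q_p$. For $\rho$ large, $M\in\GL_2(\cM_\rho)$ and $\log(1+w)$ is $\rho$-dominated. Fix such a $\rho$. There is then $n_p\ge0$ such that $\|h\|>1/\theta$ whenever $|\alpha|>p^{n_p}$, and again we get the step $2e$. So we may take $N=N_0\prod p^{n_p}$.

\medskip
\noindent{\tt Irrational exponents}. For infinitely many $p$, the ring $R[\alpha]$ has a maximal ideal of residue characteristic $p$ at which $\bar\alpha\notin\F_p$. Indeed, the image of $\operatorname{Spec}R[\alpha]$ contains a nonempty open subset of $\operatorname{Spec}\Z[\alpha]$. This gives the claim when $\alpha$ is transcendental. When $\alpha$ is algebraic, we use in addition that infinitely many primes do not split completely in $\Q(\alpha)$.

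Embed $R[\alpha]$ in $\cO$ accordingly, and enlarge $K$ so that $\alpha=\gamma^p$ with $\gamma\in\cO$. Then $\phi^\alpha=(1+\gamma w)\exp h$, where
\[
h=\sum_{i\ge1}(-1)^{i-1}(\alpha-\gamma^i)\frac{w^i}{i}.
\]
The coefficient of $w$ is a unit, because $\bar\gamma\notin\F_p$. The coefficient of $w^p$ is zero. By \eqref{E.log}, $h$ is $\rho$-dominated when $\rho^{-e}=\theta$. Since $h\in\cM_\rho$ for every $\rho>1$, it is still $\rho$-dominated when $\rho^{-e}$ is slightly larger than $\theta$, and then $\|h\|>\theta$.

We absorb the unit $1+\gamma w$ into $a$ and $c$. Corollary \ref{C.exp} gives a step $2ep^j$. The greatest common divisor of two steps is a step, so two different primes give the step $2e$.\qed

\subsection{\tt Proof of Theorem \ref{T.exp}}
We use the rank one case of Grothendieck's $p$-curvature conjecture, due to D.\,V. and G.\,V. Chudnovsky \cite{CC} (see also \cite{Bo}). It states the following. \emph{Let $\Omega$ be a rational differential on a curve over a number field. If its reduction is fixed by the Cartier operator at all but finitely many primes, then $n\Omega=d\psi/\psi$ for some integer $n\ge1$ and some rational function $\psi$.}

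Write $\log g=\sum_{i\ge1}b_ix^i/i$. Let $k$ be a number field containing the $b_i$, and consider $\Omega=\omega\,dx$ on the curve with function field $k(x,\omega)$. Let $R$ be a finitely generated ring containing the integers of $k$, the $b_i$, and the coefficients of $a,b,c,d,(ad-bc)^{-1}$. We discard finitely many primes $\gp$ of $k$, so that the remaining ones are unramified, are of good reduction for the curve, $x$ and $\Omega$, and lie under a maximal ideal of $R$.

Since $g$ is transcendental, for infinitely many $\gp$ the Cartier operator $\mathcal C$ gives
\[
\mathcal C\bar\Omega-\bar\Omega=\sum_{i\ge1}\big(\bar b_{ip}^{\,1/p}-\bar b_i\big)x^{i-1}dx\ne0.
\]
The polar divisor of this differential is bounded by that of $\bar\Omega$. So its number of zeros is bounded independently of $\gp$, and hence so is the least $e$ with $b_{ep}\not\equiv b_e^p\pmod\gp$. We choose $\gp$ with $p>2e$, and embed $R$ by Lemma \ref{L.emb}.

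Let $\gamma$ be an integer of $k_\gp$ and let $n<p$. Multiplying $g$ by $1-\gamma x^n$ subtracts $n\gamma^j$ from $b_{nj}$, for each $j$. This preserves all the residues of $b_{ip}-b_i^p$ modulo $p$, and the factor can be absorbed into $a$ and $c$. Using $n=1,\ldots,e-1$ we arrange that $b_1=\cdots=b_{e-1}=0$. Using $n=e$ we arrange that $p\mid b_{ep}$. Then $b_e$ is a unit and $p\mid b_{ip}$ for $i\le e$. Thus $b_i/i$ is integral for all $i\le ep$.

Put $h=\log g$ and take $\rho^{-e}=\theta$. The first term $b_ex^e/e$ has norm $\theta$, and the terms with $e<i\le ep$ are smaller. A term with $i>ep$ is smaller as soon as $i/e>1+(p-1)v$, where $v=\ord_p(i)$. This is clear for $v\le1$. For $v\ge2$ it follows from $i/e>2p^{v-1}\ge vp$. So $h$ is $\rho$-dominated. As before, we decrease $\rho$ slightly to get $\|h\|>\theta$, and apply Corollary \ref{C.exp}.\qed

\subsection{\tt Proof of Theorem \ref{T.pts}}
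We start with a local remark. Let $F_0\in\cO[x,y]$ vanish at the origin, and let $\lambda,\beta,\mu$ be its coefficients of $x,y,y^2$. Suppose that $\lambda,\mu$ are units and $0<|\beta|<1$. Then
\[
\beta^{-2}F_0(\beta^2x,\beta y)\equiv\lambda x+y+\mu y^2\pmod\pi .
\]
The root in $x\cO[[x]]$ of the left side reduces to $-\lambda x\sum_iC_i(\lambda\mu x)^i$, where the $C_i$ are the Catalan numbers. Since $\det(C_{i+j})_{0\le i,j<n}=1$, its Hankel determinants are units. The rescaling does not affect their vanishing. By Lemma \ref{L.normal}, the root of $F_0$ in $xK[[x]]$ has $\deg a_n=1$ for all $n\ge1$.

Let $Z\to\mathbb P^1$ be the Galois closure of the projection of the curve $F=0$ to the $X$-line, and let $\Gamma$ be its group. Choose points $z_1,z_2,z_3\in Z$ above the three given points. Enlarge $k$ so that $Z$, the action of $\Gamma$, the function $Y$ and the $z_i$ are defined over $k$. Choose a finite set $S$ of places such that $Z$ has a smooth projective model over the $S$-integers, on which $\Gamma$ acts and $X,Y$ are morphisms to $\mathbb P^1$. We also require that $F$ and the three given points be $S$-integral, and that $F_X$ and $F_{YY}/2$ be $S$-units at these points.

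Let $X_0\in k$ avoid the branch points, and the zeros of the discriminant and of the leading coefficient of $F$ in $Y$. Suppose that the branch through a point $(X_0,Y_0)$ has some $a_n$, $n\ge1$, of degree $>1$. The same is then true of its conjugates over $k$. By the local remark, no conjugate of $(X_0,Y_0)$ is congruent to one of the three given points at a place outside $S$.

Let $z\in Z$ lie above $(X_0,Y_0)$. Its conjugates over $k$ form the orbit of $z$ under a subgroup $\Gamma'$ of $\Gamma$, so its image in $Z/\Gamma'$ is $k$-rational. The geometric fibres of the quotient map on the model are $\Gamma'$-orbits. So this image does not meet the image of any $z_i$ at a place outside $S$. It is therefore an $S$-integral point of $Z/\Gamma'$ with three distinct points removed. By Siegel's theorem there are finitely many such points for each $\Gamma'$.\qed

\begin{rem}\label{R.open}{\tt What remains of the question}.
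Our results on the continued fractions of algebraic functions need one suitable prime. The proofs give no information on $\sqrt[3]{D}$ when $D$ is a cube modulo $9$, nor on a general algebraic function which has no quadratic reduction.

Already in degree $3$, the full question includes Skolem--Mahler--Lech problems for recurrences with polynomial coefficients. The denominators $Q_n$ of $g=(1+x)^{1/3}$ are shifted Jacobi polynomials of degree $n$. By Heine's determinantal formula, $n\notin\cN((t-t_0)g)$ exactly when $Q_n(t_0)=0$. The recurrence for the $Q_n(t_0)$ has extreme coefficients depending on $n$, so it falls outside the hypotheses of the theorem of Bell, Burris and Yeats \cite{BBY}.
\end{rem}

\end{document}
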